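\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\theoremstyle{change}
\allowdisplaybreaks
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\St}{{\rm St}}
\newcommand{\disc}{{\rm disc}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\TT}{{\mathsf T}}
\newcommand{\EE}{{\mathsf E}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\hspace{0.1em}}{\hfill\qed\vspace{2ex}}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
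\newtheorem{corollary}[lemma]{Corollary.}
\newtheorem{proposition}[lemma]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Local and global Maass relations at ramified primes}

\vspace{3ex}
\begin{minipage}{75ex}
\small{\sc Abstract.} Pitale, Saha and Schmidt characterized the spherical representations of $\GSp_4$ of Saito-Kurokawa type by local Maass relations in a special Bessel model. We remove the hypothesis that the representation be spherical. Among all irreducible representations with a special Bessel model, split or not, the relations single out the paramodular ones whose spin $L$-factor has a pole at $s=1/2$. At every conductor, the failure of the relations for the newvector is measured by $L(1/2,\pi)^{-1}$. Consequently one relation implies all the others, except in one situation, where two relations suffice and one in general does not. As an application, we characterize Gritsenko lifts of any level by averaged Maass relations at one prime, which may divide the level.
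\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
Consider a Siegel cusp form of degree $2$ and weight $k$ for the paramodular group $K(N)$. Its Fourier coefficients $a(S)$ are indexed by the positive definite matrices $S=[a,b,c]=\mat{a}{b/2}{b/2}{c}$ with $a,b\in\Z$ and $c\in N\Z$. The form is a \emph{Gritsenko lift} \cite{Gr} precisely if
\begin{equation}\label{globalmaass}
 a([a,b,c])=\sum_{r\mid\gcd(a,b,c/N)}r^{k-1}\,a\Big(\Big[\frac{ac}{Nr^2},\frac br,N\Big]\Big)
\end{equation}
for all $S$. For $N=1$ these are the Maass relations, which define the span of the Saito-Kurokawa lifts.

Pitale, Saha and Schmidt \cite{PSS} found a local source for these relations. Their main theorem concerns a \emph{spherical} representation of $\GSp_4$ over a $p$-adic field, realized in a special Bessel model. It says that the spherical vector satisfies a local version of the Maass relations if and only if $q^{1/2}$ is a Satake parameter, $q$ being the order of the residue field, and that the first relation implies all the others. They deduced that one averaged Maass relation detects the Saito-Kurokawa lifts of level one.

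Several later works treat higher level. Marzec \cite{Ma} applied the theorem of \cite{PSS} at the primes not dividing the level, and obtained Maass relations for CAP forms in which the part of the content supported on the level is held fixed. For $\Gamma_0(N)$, the relations satisfied by the classical lifts were studied by Ibukiyama \cite{Ib}, Heim \cite{He}, and Anamby and Das \cite{AD}. On the local side, Roberts and Schmidt \cite{RS} determined the paramodular vectors in Saito-Kurokawa representations, and Okazaki \cite{Ok} developed a newform theory in the Bessel models of these representations. Johnson-Leung, Roberts and Schmidt \cite{JRS} showed how to recover the Hecke eigenvalues at $p$ from Fourier coefficients when $p^2\mid N$. To our knowledge, the characterization of \cite{PSS} has not been extended to ramified representations.

Our main result, Theorem \ref{main}, is such an extension. It applies to \emph{every} irreducible, admissible representation $\pi$ with a special Bessel model, in any residual characteristic. It shows that the Maass relations hold non-trivially for some vector, which is only assumed to be fixed by the diagonal units, if and only if $\pi$ is paramodular and $L(s,\pi)$ has a pole at $s=1/2$. They then hold for all paramodular vectors. Theorem \ref{defect} computes the amount by which the relations fail for an arbitrary newvector. The outcome is simplest for split models. Every $\pi$ with a split special Bessel model has a newvector $B$ with $B(1)=1$, and in the notation of Corollary \ref{split},
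\begin{equation}\label{splitformula}
 B(h(1,0))-B(h(0,1))-q^{-1}=-\frac{L(1/2,\pi)^{-1}}{q-1},
\end{equation}
whatever the conductor. For non-split models there is one situation in which we use two relations. In Sect.~\ref{sharpsec} we show that the first one alone is then insufficient, by finding a generic representation that satisfies it. The global application is Theorem \ref{global}, which extends the criterion of \cite{PSS} to all levels and all primes.

The proofs rest on the newform theory of \cite{RS} and, for conductor at least $2$, on the stable Klingen vectors of \cite{JRS}. The idea of reading the Maass relations as an equality between two Hecke operators is well known; see \cite{HM} and the survey \cite{FPRS}.

\vspace{3ex}\noindent{\bf Notation}

\vspace{2ex}\noindent
We define $G=\GSp_4$ by the form $\mat{0}{1_2}{-1_2}{0}$, and write $P=MU$ for the Siegel parabolic subgroup. For $g\in\GL_2$, $t\in\GL_1$ and symmetric $X$, let
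$$
 m(g,t)=\mat{g}{}{}{t\,{}^tg^{-1}},\qquad u(X)=\mat{1}{X}{}{1},\qquad \bar u(X)=\mat{1}{}{X}{1},\qquad \rho(m(g,t))=\frac{\det g}{t}.
$$
We put $S[g]={}^tgSg$, $S\cdot m(g,t)=t^{-1}S[g]$ and $\disc([a,b,c])=b^2-4ac$. Thus $\disc(S\cdot m)=\rho(m)^2\disc(S)$. We also use
$$
 X_0=\mat0110,\quad X_1=\mat1000,\quad X_2=\mat0001,\quad g_x=\mat10x1,\quad H(x,y,z)=m(g_x,1)\,u(yX_0+zX_2).
$$
The elements $H(x,y,z)$ form the unipotent radical of the Klingen parabolic subgroup.

\section{Bessel functions and local Maass relations}\label{mainsec}
Until the end of Sect.~\ref{sharpsec}, $F$ is a non-archimedean local field of characteristic zero, and $\OF,\p,\varpi,q$ have their usual meanings. We fix a character $\psi$ of $F$ with conductor $\OF$, and write $\nu=|\cdot|$. Representations are named as in \cite{RS}, and $L(s,\pi)$ is the degree $4$ factor of the Langlands parameter.

For invertible symmetric $S$, let $T_S=\{m(g,\det g):S[g]=\det(g)S\}$. Fix such a matrix $S_0$, and let $L$ be the quadratic algebra of discriminant $\disc(S_0)$. We put $\big(\frac LF\big)=1,-1,0$ according as $L$ is split, unramified or ramified. Let $(\pi,V)$ be an irreducible, admissible representation of $G(F)$. A \emph{special Bessel functional} is a non-zero $T_{S_0}$-invariant functional $\beta$ on $V$ with $\beta(\pi(u(X))w)=\psi(\Tr(S_0X))\beta(w)$. It is unique up to scalars \cite{NP}. Its existence forces $\pi$ to be infinite-dimensional with trivial central character.

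It is convenient to index Bessel values like Fourier coefficients. By Witt's theorem, the group $M'=\rho^{-1}(\varpi^\Z)$ acts transitively on
$$
 \X=\{S:\disc(S)\in\varpi^{2\Z}\,\disc(S_0)\},
$$
and the stabilizer of $S$ is $T_S$. So each $w\in V$ defines a locally constant function $A_w$ on $\X$ by $A_w(S_0\cdot m)=\beta(\pi(m)w)$, $m\in M'$. We have
\begin{equation}\label{action}
 A_{\pi(m)w}(S)=A_w(S\cdot m),\qquad A_{\pi(u(X))w}(S)=\psi(\Tr(SX))A_w(S).
\end{equation}
Integration against a character over a large compact subgroup of $U(F)$ cuts $A_w$ down to a small neighborhood of any given point. Hence every function in $C_c^\infty(\X)$ is of the form $A_w$.

Let $\Lambda_n=\{[a,b,c]\in\X:a,b\in\OF,\ c\in\p^n\}$. A function $A$ on $\X$ satisfies the \emph{Maass relations of level $n$} if
\begin{equation}\label{maass}
 A(S)=\sum_{\substack{i\geq0\\ \varpi^{-i}S\in\Lambda_n}}q^{-i}A([1,\varpi^{-i}b,\varpi^{-2i}ac])\qquad\text{for all }S=[a,b,c]\in\Lambda_n.
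\end{equation}
These relations imply, for $S\in\Lambda_n$, the vanishing of
\begin{equation}\label{Delta}
 \Delta(S)=A(\varpi S)-A(S^\sharp)-q^{-1}A(S),\qquad\text{where }S^\sharp=[1,\varpi b,\varpi^2ac].
\end{equation}

The paramodular group $K(\p^n)$ consists of the elements of $G(F)$ with unit similitude that lie in
$$
 \begin{bmatrix}\OF&\p^n&\OF&\OF\\ \OF&\OF&\OF&\p^{-n}\\ \OF&\p^n&\OF&\OF\\ \p^n&\p^n&\p^n&\OF\end{bmatrix}.
$$
Let $V(n)$ be its space of fixed vectors. For $w\in V(n)$, the function $A_w$ is supported on $\Lambda_n$. It is invariant under $S\mapsto\det(\gamma)^{-1}S[\gamma]$ for $\gamma\in\Gamma^0(\p^n)$, the group of matrices in $\GL_2(\OF)$ with upper right entry in $\p^n$. Using upper triangular $\gamma$, we see that
\begin{equation}\label{orbit}
 \text{for $a\in\OF^\times$, the value $A_w([a,b,c])$ depends only on $b^2-4ac$ and on $b$ modulo $2\p^n$.}
\end{equation}

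One calls $\pi$ \emph{paramodular} if some $V(n)$ is non-zero, and the least such $n$ is the \emph{level} of $\pi$. We recall the following from Sect.~7.5 and Table A.14 of \cite{RS}. If $n$ is the level, then $V(n)$ is spanned by one vector $v$, the \emph{newvector}. Let $\lambda,\mu,\varepsilon$ be its eigenvalues under the Hecke operators $T_{0,1}$, $T_{1,0}$ and the Atkin-Lehner element $\omega_n=m(\mat{0}{-\varpi^n}{1}{0},\varpi^n)$. Put $\kappa=L(1/2,\pi)^{-1}$. Then
\begin{equation}\label{kappa}
 \kappa=1+q^{-1}-q^{-2}\lambda+q^{-3}\mu\quad\text{if }n\geq1,\qquad\qquad\mu=-\varepsilon\lambda-q-1\quad\text{if }n=1.
\end{equation}
From now on $A$ means $A_v$, and $\Delta$ is formed with this function. By \eqref{action},
\begin{equation}\label{AL}
 \varepsilon A([a,b,\varpi^nc])=A([c,-b,\varpi^na]).
\end{equation}

We call $S=[a,b,c]\in\Lambda_n$ a \emph{test matrix} for $\pi$ if $a\in\OF^\times$ and one of the following holds.
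\begin{itemize}
 \item[(A)] $\disc(S)$ generates the discriminant of $L/F$.
 \item[(B)] $n\geq2$, $\mu\neq0$, $b\in\p$, and $a+bx+cx^2\in\OF^\times$ for all $x\in\p^{-1}$.
 \item[(C)] $n\geq2$, $\mu=0$ and $b\in\p$.
\end{itemize}
Type (A) is the kind of matrix used in \cite{PSS}. For $n=1$ it means that $b\in\OF^\times$ or $c\in\varpi\OF^\times$. For $n\geq2$ it means that $b\in\OF^\times$, which forces $L$ to be split. This is the reason for the other two types.

\begin{theorem}\label{main}
 Let $\pi$ be an irreducible, admissible representation of $\GSp_4(F)$ with a special Bessel functional with respect to $S_0$. The following five conditions are equivalent.
 \begin{itemize}
  \item[i)] $\pi$ is paramodular and $L(s,\pi)$ has a pole at $s=1/2$.
  \item[ii)] $\pi$ is one of the following:
  \begin{itemize}
   \item[$\bullet$] an irreducible $\chi1_{\GL(2)}\rtimes\chi^{-1}$, where $\chi$ may be ramified (type IIb);
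   \item[$\bullet$] $L(\nu^2,\nu^{-1}\St_{\GSp(2)})$ (type IVb);
   \item[$\bullet$] $L(\nu^{1/2}\tau,\nu^{-1/2})$, with $\tau$ a square-integrable representation of $\PGL_2(F)$ (types Vb, VIc, XIb);
   \item[$\bullet$] $L(\nu\xi,\xi\rtimes\nu^{-1/2})$, with $\xi$ unramified and $\xi^2=1$ (types Vd, VId).
  \end{itemize}
  \item[iii)] For some $j\geq0$ and some $w\in V$ fixed by the diagonal matrices in $G(\OF)$, the function $A_w$ satisfies the Maass relations of level $j$ and is not identically zero on $\Lambda_j$.
  \item[iv)] $\pi$ is paramodular, $A\neq0$, and $A_w$ satisfies the Maass relations of level $j$ for all $j\geq0$ and all $w\in V(j)$.
  \item[v)] $\pi$ is paramodular, and there is a test matrix $S$ with $A(S)\neq0$ and $\Delta(S)=0$. If $S$ has type (C), we require $\Delta(\varpi S)=0$ as well.
 \end{itemize}
\end{theorem}

The implication v) $\Rightarrow$ i) comes from the following identities, which hold whether or not $\pi$ is in the list.

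\begin{theorem}\label{defect}
 Let $\pi$ be as in Theorem \ref{main} and paramodular, and let $S$ be a test matrix. Then
 $$
  \Delta(S)=-\frac{\kappa\,A(S)}{q-\big(\frac LF\big)}\quad\text{for type (A)},\qquad\qquad\Delta(S)=-\frac{\kappa\,A(S)}{q}\quad\text{for type (B)}.
 $$
 For type (C) we have $A(S^\sharp)=0$ and
 $$
  \Delta(\varpi S)-q^{-2}\Delta(S)=-\frac{\kappa\,A(\varpi S)}{q}.
 $$
\end{theorem}

\begin{corollary}\label{split}
 Let $\pi$ be any irreducible, admissible representation with a special Bessel functional with respect to $S_0=[1,1,0]$. Then $\pi$ is paramodular, and $B(g)=\beta(\pi(g)v)$ can be normalized so that $B(1)=1$. Formula \eqref{splitformula} holds with $h(l,j)=\diag(\varpi^{l+j},\varpi^{l+2j},\varpi^j,1)$. In particular, the conditions of Theorem \ref{main} are equivalent to the single relation $B(h(1,0))=B(h(0,1))+q^{-1}$.
\end{corollary}

The proofs occupy the next three sections.

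\vspace{2ex}\noindent{\bf Remarks:}
\begin{enumerate}
 \item For spherical $\pi$ we recover the equivalence of conditions i)--iv) in Theorem 2.1 of \cite{PSS}. Their fifth condition, a formula for the values $B(h(0,j))$, cannot characterize the list in the ramified case; see the end of Sect.~\ref{explicitsec}.
 \item The only non-paramodular representations whose $L$-factor has a pole at $s=1/2$ are the $L(\nu\xi,\xi\rtimes\nu^{-1/2})$ with $\xi$ ramified quadratic.
 \item The tempered members of Saito-Kurokawa packets are not in the list, so they fail iii). For the supercuspidal ones, no other condition on the space of functions $A_w$ could serve instead. Indeed, if $\pi$ is any non-generic supercuspidal representation, then its twisted Jacquet modules for degenerate characters of $U$ vanish, and this space is exactly $C_c^\infty(\X)$.
\end{enumerate}

\section{Jacquet modules and level raising operators}\label{jacquetsec}
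Conditions i) and ii) are equivalent by Tables A.8 and A.12 of \cite{RS}. Note here that a paramodular supercuspidal representation is generic and has $L(s,\pi)=1$.

For an irreducible representation $\tau$ of $\PGL_2(F)$ and $x\in\mathbb C^\times$, let $I_x(\tau)$ be the space of smooth $\tau$-valued functions on $G(F)$ with
\begin{equation}\label{induced}
 f(u(X)m(g,t)g')=(xq^{-3/2})^{{\rm ord}(\det(g)/t)}\,\tau(g)f(g').
\end{equation}
For $x=q^{1/2}$ this is $I(\tau)=\nu^{-1/2}\tau\rtimes\nu^{1/2}$. If $\tau$ is infinite-dimensional of conductor $n$, then by Theorem 5.2.2 of \cite{RS} the $K(\p^n)$-fixed vectors in $I_x(\tau)$ form a line. It is spanned by the function supported on $P(F)K(\p^n)$ whose value at $1$ is the $\Gamma^0(\p^n)$-fixed vector of $\tau$.

Table A.3 of \cite{RS} shows that the normalized Jacquet module of $\pi$ along $P$ has a constituent of the form $\nu^{-1/2}\tau\otimes\nu^{1/2}$ exactly when $\pi$ is in the list ii) or is as in Remark 2. In the latter case $\tau=\xi\circ\det$.

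\begin{proposition}\label{converse}
 Condition iii) implies condition ii).
\end{proposition}
\begin{proof}
Choose $S\in\Lambda_j$ with $A_w(S)\neq0$. In the relation \eqref{maass} for $\varpi^{l+1}S$, the terms with $i\leq l$ add up to $A_w(\varpi^lS^\sharp)$. Hence
\begin{equation}\label{exponent}
 A_w(\varpi^{l+1}S)-A_w(\varpi^lS^\sharp)=q^{-l-1}A_w(S)\qquad(l\geq0).
\end{equation}
Let $D$ be the diagonal subgroup of $G(\OF)$, and let $h=\diag(\varpi,\varpi,1,1)$. The coinvariants $V_U$ have finite length, so $h$ has a minimal polynomial $Q$ on $(V_U)^D$. The vector $w'=Q(\pi(h))w$ has image zero in $V_U$. By \eqref{action}, $A_{w'}$ therefore vanishes on all sufficiently small matrices. On the other hand, \eqref{exponent} gives
$$
 A_{w'}(\varpi^{l+1}S)-A_{w'}(\varpi^lS^\sharp)=Q(q^{-1})\,q^{-l-1}A_w(S).
$$
Thus $Q(q^{-1})=0$, and some constituent of $V_U$ has a $D$-fixed vector on which $h$ acts by $q^{-1}$. After normalization this constituent is $\nu^{-1/2}\tau\otimes\nu^{1/2}$, where $\tau$ is not a ramified character. So $\pi$ is in the list.
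\end{proof}

Recall from Sect.~3.2 of \cite{RS} the commuting operators $\theta,\theta':V(j)\to V(j+1)$ and $\eta:V(j)\to V(j+2)$. With $d=\diag(1,\varpi)$, they are given by $\eta=\pi(m(d^{-1},1))$ and
$$
 \theta=\pi(\diag(1,1,\varpi,\varpi))+\sum_{x\in\OF/\p}\pi\big(u(xX_1)\diag(\varpi,1,1,\varpi)\big),\qquad
 \theta'=\eta+\sum_{z\in\OF/\p}\pi(u(z\varpi^{-j-1}X_2)).
$$
By the oldforms theorem (Sect.~7.5 of \cite{RS}), they generate all paramodular vectors from the newvector. The first assertion below is essentially contained in Sect.~5.5 of \cite{RS}. We give a proof, since we will need its ingredients again.

\begin{proposition}\label{direct}
 If $\pi$ is in the list ii), then $\theta=\theta'$ on every $V(j)$. For $w\in V(j)$, the function $A_w$ satisfies the Maass relations of level $j$.
\end{proposition}
\begin{proof}
For the first assertion it suffices to show $\theta v=\theta'v$. Suppose that $\pi$ is not of type IVb, and let $n$ be its level. By Frobenius reciprocity $\pi\subset I(\tau)$ for some irreducible $\tau$, and \eqref{induced} gives
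\begin{equation}\label{atone}
 (\theta v)(1)=qv(1)+q\,\tau(\diag(\varpi,1))v(1)=(\theta'v)(1).
\end{equation}
If $n=0$ we are done, because $G(F)=P(F)K(\p)$. If $n\geq1$, Tables A.3 and A.12 of \cite{RS} show that $\tau$ is infinite-dimensional of conductor $n$, and that $\dim V(n+1)=1$. In particular $v(1)\neq0$. As one sees in the Kirillov model, $\tau(\diag(\varpi,1))$ has no eigenvector. So the value \eqref{atone} is non-zero, and $\theta v=\theta'v$.

The representation of type IVb is the kernel of the invariant functional on $I_0=\nu^{3/2}1_{\GL(2)}\rtimes\nu^{-3/2}$, whose functions transform by $|\rho|^3$. Let $v_0\in I_0$ be spherical with $v_0(1)=1$. Both $\theta v_0$ and $\theta'v_0$ take the value $q^3+q$ at $1$, so they are equal. The vector
\begin{equation}\label{IVb}
 v=\theta'^2v_0-(q+1)^2\eta v_0
\end{equation}
is killed by the invariant functional, and $v(1)=q^2(q-1)(q^3-1)\neq0$. Since $\pi$ has level $2$, this is the newvector. Again $\theta v=\theta'v$.

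Now let $w\in V(j)$ and $C(S)=A_w(S)-q^{-1}A_w(\varpi^{-1}S)$. Evaluating $A_{\theta w}=A_{\theta'w}$ at $[a,b,\varpi c]\in\Lambda_{j+1}$ gives
\begin{equation}\label{pmaass}
 qA_w([\varpi a,b,c])+A_w([\varpi^{-1}a,\varpi^{-1}b,c])=qA_w([a,b,\varpi c])+A_w([a,\varpi^{-1}b,\varpi^{-1}c]).
\end{equation}
This says that $C([\varpi a,b,c])=C([a,b,\varpi c])$. Units can also be moved from $a$ to $c$, by invariance under $\Gamma^0(\p^j)$. Hence $C([a,b,c])=C([1,b,ac])=A_w([1,b,ac])$ on $\Lambda_j$ if $a\neq0$, and by continuity also if $a=0$. Iterating this identity yields \eqref{maass}.
\end{proof}

\section{Explicit formulas for the newvector}\label{explicitsec}
In this section we prove Theorem \ref{defect}. For level $0$ the formula is computed from Sugano's formula \cite{Su} in the proof of Theorem 2.1 of \cite{PSS}. We therefore assume that $\pi$ has level $n\geq1$. For a function $f$ on $\X$ invariant under $S\mapsto S[g_x]$, $x\in\OF$, put
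$$
 \EE f(S)=q^{-1}\sum_{x\in\OF/\p}f(S[g_xd]),\qquad\TT f(S)=q^3f(\varpi S)+q^2\,\EE f(\varpi^{-1}S).
$$
Here $S[g_xd]=[a+bx+cx^2,\varpi(b+2cx),\varpi^2c]$. By \eqref{orbit}, and because $A$ is supported on $\Lambda_n$,
\begin{equation}\label{TE}
 \TT A(S)=q^3A(\varpi S),\qquad\EE A(S)=A(S^\sharp)\qquad\text{if }S\in\Lambda_n,\ a\in\OF^\times,\ b\in\p.
\end{equation}
By Hensel's lemma, a matrix in $\Lambda_n$ with unit middle coefficient is $\Gamma^0(\p^n)$-equivalent to some $[0,b,0]$. This replacement changes neither $A(S)$ nor $\Delta(S)$, and we make it throughout. For $S=[0,b,0]$ with $b\in\OF^\times$ we find
\begin{equation}\label{TEsplit}
 \TT A(S)=q^3A(\varpi S)+qA(S),\qquad q\,\EE A(S)=A(\varpi S)+(q-1)A(S^\sharp),
\end{equation}
and therefore
\begin{equation}\label{Deltasplit}
 (q-1)\Delta(S)=qA(\varpi S)-q\,\EE A(S)-(1-q^{-1})A(S).
\end{equation}
Let $t_j\in K(\p^j)$ be the element that acts as $\mat{0}{-\varpi^{-j}}{\varpi^j}{0}$ on the second and fourth coordinates and fixes the other two.

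\begin{lemma}\label{hecke}
 Suppose that $S=[0,b,0]$ with $b\in\OF^\times$, or that $n=1$ and $S$ has type (A) with $b\in\p$. Then
 $$
  q^3A(\varpi S)=A(S)\cdot\begin{cases}\lambda-2q&\text{if }n\geq2,\\ \lambda+\varepsilon-2q&\text{if }n=1,\ b\in\OF^\times,\\ \lambda-\varepsilon(q-1)&\text{if }n=1,\ b\in\p.\end{cases}
 $$
\end{lemma}
\begin{proof}
We take the coset representatives for $T_{0,1}$ from Lemma 6.1.2 of \cite{RS} and move $t_n$ to the right; compare \cite{PSY}. With $x,y,z$ running through $\OF/\p$, they become
\begin{align*}
 &u(xX_1+yX_0+z\varpi^{-n}X_2)\,\diag(\varpi,\varpi,1,1),&&H(x,0,z\varpi^{-n})\,\diag(1,\varpi,\varpi,1),\\
 &m({}^tg_{y\varpi^n},1)\,u(zX_1)\,\diag(\varpi,1,1,\varpi),&&\diag(1,1,\varpi,\varpi)\,\bar u(y\varpi^{n-1}X_0).
\end{align*}
The first two families contribute $\TT A(S)$ to $\lambda A(S)$. The third contributes
$$
 q\sum_yA([\varpi a,\,b+2a\varpi^ny,\,\varpi^{-1}(c+b\varpi^ny+a\varpi^{2n}y^2)]).
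$$
This equals $qA(S)$ if $S=[0,b,0]$. In the other case it vanishes, since the last entry is a unit.

In the fourth family, $y=0$ contributes $A(\varpi^{-1}S)=0$. Let $y$ be a unit. If $n\geq2$, conjugation by $\bar u(-y\varpi^{n-1}X_0)$ maps $u(\OF X_0)$ into $K(\p^n)$, because $2n-2\geq n$. The corresponding translate of $v$ is then fixed by $u(\p^{-1}X_0)$, and contributes nothing when $b$ is a unit. If $n=1$, the identity $\mat10y1=\mat{1}{1/y}{0}{1}\mat{0}{-1/y}{y}{0}\mat{1}{1/y}{0}{1}$ shows that the representative lies in $u(y^{-1}\varpi^{-1}X_0)\,\omega_1K(\p)$. It contributes $\varepsilon\psi(by^{-1}\varpi^{-1})A(S)$. Summing over $y$ and using \eqref{TE} and \eqref{TEsplit} gives the lemma.
\end{proof}

\subsection*{Level one}
Let $n=1$. Since $V(0)=0$, the trace of $v$ from $G(\OF)\cap K(\p)$ to $G(\OF)$ vanishes. The cosets correspond to the lines in $(\OF/\p)^4$. They are represented by $q+1$ elements $m(\gamma,1)$ and $q^2(q+1)$ elements $u(X)m(\gamma',1)t_0$ with $X$ integral. Here $\gamma,\gamma'\in\SL_2(\OF)$, and the second column of $\gamma$, respectively the first column of $\gamma'$, runs through $\mathbb P^1(\OF/\p)$. As $t_0t_1^{-1}=m(d,1)$, we obtain
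\begin{equation}\label{trace}
 \sum_\gamma A(S[\gamma])+q^2\sum_{\gamma'}A(S[\gamma'd])=0\qquad(S\in\Lambda_0).
\end{equation}
Let $S$ be as in Lemma \ref{hecke}, and $\delta=\big(\frac LF\big)\in\{0,1\}$. Only isotropic lines modulo $\p$ contribute to the first sum, which by \eqref{AL} equals $(1+\delta\varepsilon)A(S)$. For $\gamma'$ we take the $g_x$ and $\mat{0}{-1}{1}{0}$. The latter gives $A([c,-\varpi b,\varpi^2a])=\varepsilon A(\varpi S)$. Thus
\begin{equation}\label{trace2}
 (1+\delta\varepsilon)A(S)+q^3\,\EE A(S)+\varepsilon q^2A(\varpi S)=0.
\end{equation}
By \eqref{kappa} we have $\kappa=(1+\varepsilon q^{-1})\big((1+q^{-1})(1-\varepsilon q^{-1})-q^{-2}\lambda\big)$. If $b$ is a unit, then \eqref{Deltasplit}, \eqref{trace2} and Lemma \ref{hecke} give
$$
 (q-1)\Delta(S)=\big(q^{-2}(1+\varepsilon q^{-1})(\lambda+\varepsilon-2q)+(1+\varepsilon)q^{-2}-1+q^{-1}\big)A(S)=-\kappa A(S).
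$$
If $b\in\p$, then $\varepsilon A(S)=A(S)$ by \eqref{orbit} and \eqref{AL}. For $\varepsilon=-1$ it follows that $A(S)$, $A(\varpi S)$ and $A(S^\sharp)$ all vanish. For $\varepsilon=1$ we get
$$
 \Delta(S)=\big(q^{-3}(1+q^{-1})(\lambda-q+1)+q^{-3}-q^{-1}\big)A(S)=-q^{-1}\kappa A(S).
$$
This proves Theorem \ref{defect} for $n=1$.

\subsection*{Higher level}
Let $n\geq2$. For $j\geq1$, the stable Klingen group $K_s(\p^j)$ consists of the elements of $K(\p^j)$ whose $(2,4)$-entry lies in $\p^{-j+1}$. Let $V_s(j)$ be its space of fixed vectors. For $w\in V_s(j)$, the function $A_w$ is supported on $\Lambda_{j-1}$ and satisfies \eqref{orbit} with $j$ in place of $n$. We use the following facts from \cite{JRS}, all of which are stated in Sect.~1.1 of that book.

There are endomorphisms $T^s_{0,1},T^s_{1,0}$ of $V_s(j)$, and for $j\geq2$ a map $\sigma:V_s(j)\to V_s(j-1)$, namely
$$
 \sigma=q^{-3}\sum_{x,y,z\in\OF/\p}\pi\big(H(x,y,z\varpi^{-j+2})m(d,1)\big).
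$$
All three are given by elements of $P(F)$. By \eqref{action}, their formulas translate into
$$
 A_{T^s_{0,1}w}=\TT A_w\ \text{ and }\ A_{T^s_{1,0}w}=q^4\,\EE A_w\ \text{ on }\Lambda_{j-1},\qquad A_{\sigma w}=\EE A_w\ \text{ on }\Lambda_{j-2}.
$$
If $\mu\neq0$, then $V_s(n-1)$ is one-dimensional, and $T^s_{0,1}$, $T^s_{1,0}$ act on it by $\lambda$, $\mu+q^2$. If $\mu=0$, then $V_s(n-1)=0$, and in $V_s(n)$ we have
\begin{equation}\label{quadratic}
 (T^s_{0,1})^2v-\lambda T^s_{0,1}v+q^3v=0.
\end{equation}
(When $v$ is an eigenvector of $T^s_{0,1}$, the result of \cite{JRS} is that $\pi$ is non-generic and that the eigenvalue is $\lambda/(1+q^{-1})$. Then $\lambda=\pm(q^2+q)$ by Table A.14 of \cite{RS}, and \eqref{quadratic} follows.)

We need one further identity, which also appears in \cite{JRS}. Let $e_j$ denote averaging over $u(\p^{-j}X_2)$. The coset decomposition of $T_{1,0}$ in Lemma 6.1.2 of \cite{RS} reads
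$$
 \mu v=q^4e_n\sigma v+q^3\pi(t_n)e_{n-1}\sigma v.
$$
The trace of $\sigma v$ to $V(n-1)=0$ is $qe_{n-1}\sigma v+\pi(t_{n-1})\sigma v$, and $t_nt_{n-1}$ acts on $\sigma v$ as $\eta$. Hence $\mu v=q^4e_n\sigma v-q^2\eta\sigma v$. Writing $A'=A_{\sigma v}$ and $S_-=[a,\varpi^{-1}b,\varpi^{-2}c]$, we get
\begin{equation}\label{shadow}
 \mu A(S)=q^4A'(S)-q^2A'(S_-)\qquad(S\in\Lambda_n).
\end{equation}

\emph{Type (A).} Let $S=[0,b,0]$. Then $A'(S_-)=0$, so $\EE A(S)=A'(S)=q^{-4}\mu A(S)$. By \eqref{Deltasplit} and Lemma \ref{hecke},
$$
 (q-1)\Delta(S)=\big(q^{-2}(\lambda-2q)-q^{-3}\mu-1+q^{-1}\big)A(S)=-\kappa A(S).
$$

\emph{Type (B).} Both $S$ and $S_-$ take unit values on the vectors $(1,x)$, $x\in\OF$. So the equation $\TT A'=\lambda A'$ on $\Lambda_{n-2}$ gives $q^3A'(\varpi S)=\lambda A'(S)$ and $q^3A'(\varpi S_-)=\lambda A'(S_-)$. Comparing \eqref{shadow} at $S$ and at $\varpi S$, we obtain $q^3A(\varpi S)=\lambda A(S)$.

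Next, $S_-[g_xd]$ has unit first entry and middle coefficient $b+2\varpi^{-1}cx\equiv b$ modulo $2\p^{n-1}$. Thus $\EE A'(S_-)=A'(S)$, and therefore $q^4A'(S)=(\mu+q^2)A'(S_-)$. Inserting this into \eqref{shadow} gives $A(S)=A'(S_-)$. Hence, by \eqref{TE}, $A(S^\sharp)=A'(S)=q^{-4}(\mu+q^2)A(S)$. Altogether,
$$
 \Delta(S)=\big(q^{-3}\lambda-q^{-4}(\mu+q^2)-q^{-1}\big)A(S)=-q^{-1}\kappa A(S).
$$

\emph{Type (C).} Here $\EE A_w=0$ on $\Lambda_{n-2}$ for every $w\in V_s(n)$. By \eqref{TE}, $A$ vanishes at $S^\sharp$ and at $(S^\sharp)^\sharp=(\varpi S)^\sharp$. Moreover $\TT A_w(\varpi^lS)=q^3A_w(\varpi^{l+1}S)$ for all $l\geq1$, and also for $l=0$ because $a+bx+cx^2$ is a unit for $x\in\OF$. So \eqref{quadratic} yields
\begin{equation}\label{recurrence}
 q^3A(\varpi^{l+2}S)-\lambda A(\varpi^{l+1}S)+A(\varpi^lS)=0\qquad(l\geq0).
\end{equation}
Consequently,
$$
 \Delta(\varpi S)-q^{-2}\Delta(S)=A(\varpi^2S)-(q^{-1}+q^{-2})A(\varpi S)+q^{-3}A(S)=-q^{-1}\kappa A(\varpi S).
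$$
This completes the proof of Theorem \ref{defect}.\qed

\vspace{2ex}\noindent{\bf Remark:} Let $\tau$ be a supercuspidal representation of $\PGL_2(F)$. The representation $L(\nu^{1/2}\tau,\nu^{-1/2})$ has $(\lambda,\mu)=(q^2+q,0)$, and the generic representation $\delta(\nu^{1/2}\tau,\nu^{-1/2})$ has $(\lambda,\mu)=(q,-q^2)$. In both cases \eqref{TE}, \eqref{TEsplit}, \eqref{shadow} and Lemma \ref{hecke} show that the values $B(h(0,j))=A([1,\varpi^j,0])$ in the split model are $1,-q^{-2},0,0,\ldots$\,. So these values do not determine whether $\pi$ is in the list.

\section{Non-vanishing, and proof of the main theorem}
For $n\geq2$ we have $G(F)\neq P(F)K(\p^n)$, so it is not automatic that $A\neq0$. We will use Dani\c{s}man's theorem that non-split Bessel modules embed into the functions on $F^\times$; see \cite{Da} and Lemma 2.2 of \cite{RW}. In our notation it gives the following.

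\begin{lemma}[Dani\c{s}man]\label{danisman}
 Suppose that $L$ is a field, and that $w\in V$ is fixed by the diagonal matrices in $G(\OF)$. If $S\in\X$ and $A_w(\varpi^lS)=0$ for all large $l$, then every functional on $V$ invariant under $U(F)$ and $T_S$ vanishes on $w$.
\end{lemma}

\begin{proposition}\label{nonvanishing}
 If $\pi$ is in the list ii), then $A(S)\neq0$ for some test matrix $S$.
\end{proposition}
For split models of Saito-Kurokawa representations, compare \cite{Ok}.

\begin{proof}
For level $0$ this follows from Sugano's formula.

\emph{Level $1$.} Here $G(F)=P(F)K(\p)$, so $A\neq0$. Choose $S$ in the support of $A$ with discriminant of least valuation. By \eqref{maass} we may take $S=[1,b,c]$. If $S$ is not of type (A), then $S_-\in\Lambda_0$, and we apply \eqref{trace} to $S_-$. The first sum vanishes by minimality. Each term of the second equals $A(S)$, by \eqref{maass}, \eqref{orbit} and minimality. This contradicts $A(S)\neq0$.

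\emph{Type IVb.} Here $n=2$ and $\mu=q-q^2\neq0$. The twisted Jacquet functor is exact and kills the trivial representation, so $\beta$ extends to a special Bessel functional on $I_0$. The vector $v_0$ generates $I_0$. Its Bessel function is thus a non-zero spherical Hecke eigenfunction, and Sugano's formula applies to it. Let $S_1=[1,b,c]\in\Lambda_0$ be such that $\disc(S_1)$ generates the discriminant of $L/F$, with $b,c\in\p$ if $L$ is ramified. We may normalize $A_{v_0}(S_1)=1$, and then
$$
 A_{v_0}(S_1^\sharp)=1+q^{-3}-\Big(\frac LF\Big)q^{-2};
$$
this is the formula in Theorem 2.1 v) of \cite{PSS} with $\alpha=q^{3/2}$. If $L$ is split, \eqref{IVb} gives $A([1,b_0,0])=q^2$ whenever $b_0$ is a unit and $[1,b_0,0]\in\X$. If $L$ is a field, then $S_1^\sharp$ has type (B), and \eqref{IVb} gives
$$
 A(S_1^\sharp)=\begin{cases}q^2A_{v_0}(S_1^\sharp)+q-(q+1)^2=q^{-1}-q&\text{if $L$ is unramified},\\ q^2A_{v_0}(S_1^\sharp)+2q-(q+1)^2=q^{-1}-1&\text{if $L$ is ramified}.\end{cases}
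$$

In all remaining cases $n\geq2$ and $\mu=0$. As in the proof of Proposition \ref{direct}, we have $\pi\subset I(\tau)$ with $v(1)\neq0$.

\emph{The non-split case.} Only the open Bruhat cell contributes to the twisted Jacquet module of $I(\tau)$, which is therefore $\tau$ as a $T_{S_0}$-module (Sect.~5.2 of \cite{RS2}). Since $T_{S_0}$ is compact modulo the center, the existence of $\beta$ shows that $\tau$ has a $T_{S_0}$-invariant functional $\ell\neq0$. Choose $m\in M'$ with $\ell(v(m))\neq0$. Lemma \ref{danisman}, applied to $S_0\cdot m$ and the functional $w\mapsto\ell(w(m))$, shows that $A\neq0$. By \eqref{maass}, $A([1,b,c])\neq0$ for some $[1,b,c]\in\Lambda_n$. This matrix has type (C).

\emph{The split case.} Let $[1,b,0]\in\X$ with $b\in\OF^\times$, and put $\ell(w)=\int_FA_w([x,b,0])\,dx$, where $\OF$ has volume $1$. This is a non-zero functional with $\ell(v)=A([1,b,0])$ and
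\begin{equation}\label{heis}
 \ell(\pi(H(x,y,z))w)=\psi(by)\ell(w).
\end{equation}
Let $\bar V$ be the space of coinvariants of $V$ under $u(FX_2)$. By Tables A.5 and A.6 of \cite{RS}, its $P_3$-filtration $V_2\subset V_1\subset\bar V$ has $V_2=0$ and $V_1$ irreducible. This means that the functionals satisfying \eqref{heis} form a line. So it is enough to find one of them that does not vanish on $v$.

The image $\bar v$ of $v$ in $\bar V$ is non-zero (Sect.~3.4 of \cite{RS}). The group $F^2$ acts on $\bar V$ through the elements $H(x,y,0)$, and $\OF^2$ fixes $\bar v$. The average of $\bar v$ over $(\p^{-1})^2$ is the image of $\eta\sigma v=0$. Hence $\bar v$ has non-zero image in the coinvariants for some character of $F^2$ that is trivial on $\OF^2$ but not on $(\p^{-1})^2$. The copy of $\SL_2(\OF)$ in the first and third coordinates fixes $v$ and permutes these characters transitively. So the character may be taken to be $\psi(by)$.
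\end{proof}

We can now give the \emph{proof of Theorem \ref{main}}. We have seen that i) $\Leftrightarrow$ ii). Propositions \ref{direct} and \ref{nonvanishing} show that ii) implies iv) and v). Clearly iv) implies iii), and iii) implies ii) by Proposition \ref{converse}. Finally, assume v). For types (A) and (B), Theorem \ref{defect} gives $\kappa=0$. For type (C) we have $A(\varpi S)=q^{-1}A(S)\neq0$, and Theorem \ref{defect} again gives $\kappa=0$. This is i).\qed

\vspace{2ex}
For the \emph{proof of Corollary \ref{split}} it remains to see that $\pi$ is paramodular with $\beta(v)\neq0$. A non-generic representation with a split special Bessel functional is in the list ii), by the classification in Theorem 6.2.2 of \cite{RS2}. The proof of Proposition \ref{nonvanishing} then gives a matrix of type (A) in the support of $A$. It is equivalent to $[0,\pm1,0]$, so $\beta(v)\neq0$ by \eqref{AL}. A generic representation is paramodular, and the zeta integral $Z(s,v)$ of its newvector is a non-zero multiple of $L(s,\pi)$ (Theorem 7.5.4 of \cite{RS}). The split special Bessel functional is the value of $Z(s,\cdot)/L(s,\pi)$ at $s=1/2$, composed with an element of $K(\p^n)$ (Sect.~3.4 of \cite{RS2}). Again $\beta(v)\neq0$.\qed

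\section{A generic representation satisfying the first relation}\label{sharpsec}
In view of the spherical case and Corollary \ref{split}, one might expect that $\Delta(S)=0$ always suffices in condition v), at least when $\disc(S)$ has the least possible valuation. This is false.

\begin{proposition}\label{sharp}
 Let $L/F$ be the unramified quadratic extension. There is a generic representation of level $2$ with a special Bessel functional of type $L$, and a test matrix $S$ of type (C), such that $A(S)\neq0$ and $\Delta(S)=0$. The discriminant of $S$ has the least valuation that occurs in $\Lambda_2$.
\end{proposition}
\begin{proof}
Let $\xi$ be the quadratic character of $L/F$, and let $\tau$ be a depth zero supercuspidal representation of $\PGL_2(F)$. Then $\tau$ has conductor $2$ and $\xi\tau\cong\tau$. Let $v_\tau$ be its $\Gamma^0(\p^2)$-fixed vector. The vector $\tau(d)v_\tau$ lies in the cuspidal representation of $\PGL_2(\OF/\p)$ from which $\tau$ is induced. That representation is irreducible and has an invariant functional for each non-split torus. So we can choose $S=S_1[d]$, with $S_1$ integral and anisotropic modulo $\p$, and a $T_S$-invariant functional $\ell$ on $\tau$ with $\ell(v_\tau)\neq0$. We take $S_0=S$. Its discriminant has valuation $2$, which is minimal in $\Lambda_2$.

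For $x^2\neq q^{\pm1}$, the representation $I_x(\tau)$ is irreducible and generic (type X), of level $2$, with $\mu=0$. Let $f_x$ be its newvector, with $f_x(1)=v_\tau$. Put $J=\mat{0}{1}{-1}{0}$ and $\omega=\mat{0}{J}{\varpi^2J}{0}$. This element commutes with $T_S$ and lies in $\omega_2K(\p^2)$, so it acts on $f_x$ by a sign independent of $x$. Consider the Jacquet integral
$$
 \beta(f)=\int\ell\big(f(\omega u(X))\big)\,\psi(-\Tr(SX))\,dX.
$$
Since $S$ is anisotropic, only the open cell supports this character. As in \cite{CS}, the integral therefore stabilizes on large lattices, uniformly in $x$, and defines a special Bessel functional.

If $\bar u(Y)\in U(F)\,m\,K(\p^2)$, then $|\rho(m)|^{-1}$ is the norm of the exterior product of the last two rows of $\bar u(Y)$, taken with respect to the $K(\p^2)$-stable lattice $\OF\oplus\p^2\oplus\OF\oplus\OF$. This norm is at least $1$, with equality only for $\bar u(Y)\in K(\p^2)$. After the change of variables $X\mapsto\varpi^lX$, it follows that
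$$
 A_{f_x}(\varpi^lS)=(x^{-1}q^{-3/2})^l\,P_l(x)\qquad(l\geq0),
$$
where the $P_l$ are polynomials with one and the same non-zero constant term. Let
$$
 R=\frac{P_1(x)}{xP_0(x)}=q^{3/2}\,\frac{A_{f_x}(\varpi S)}{A_{f_x}(S)}.
$$
For general $x$ we have $I_{1/x}(\tau)\cong I_x(\tau)$ and $I_{-x}(\tau)\cong\xi I_x(\tau)$, and $\xi$ is trivial on the similitudes of $T_S$. By uniqueness of newvectors and Bessel functionals, $R$ is an odd rational function of $t=x+x^{-1}$. Moreover $R/t\to1$ as $t\to\infty$.

We claim that $R-q^{1/2}$ has a zero other than $\pm(q^{1/2}+q^{-1/2})$. Suppose not. Since $R$ is odd and non-constant, exactly one of these two points is a zero; call it $t_1$. Then
$$
 R-q^{1/2}=\frac{(t-t_1)^r}{Q(t)},\qquad R+q^{1/2}=\frac{(t+t_1)^r}{Q(t)}
$$
for some $r\geq1$ and a monic polynomial $Q$ of degree $r-1$. Subtracting and comparing leading coefficients gives $q^{1/2}=rt_1$. This is impossible, as $|t_1|>q^{1/2}$.

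So there is an $x$ for which $I_x(\tau)$ is irreducible and $R=q^{1/2}$. If $A(S)$ were zero for this $x$, then so would be $A(\varpi S)$, and by \eqref{recurrence} all $A(\varpi^lS)$ with $l\geq0$. This contradicts Lemma \ref{danisman}, applied to $f\mapsto\ell(f(1))$. Hence $A(S)\neq0$ and $A(\varpi S)=q^{-1}A(S)$. Since $A(S^\sharp)=0$, we get $\Delta(S)=0$.
\end{proof}

\section{A characterization of Gritsenko lifts}
Now let $F$ be a cusp form of weight $k$ for $K(N)$, with Fourier coefficients $a(S)$. By the \emph{genus} of an index $S$ we mean the set of positive definite rational matrices that, for every prime $\ell$, have the form $\det(\gamma)^{-1}S[\gamma]$ with $\gamma\in\Gamma^0(N\Z_\ell)$. It is a finite union of classes under $\Gamma^0(N)\subset\SL_2(\Z)$. Let $\widetilde a(S)$ be the average of the Fourier coefficients over these classes. For $N=1$ this is the average over all classes of given discriminant and content, as in \cite{PSS}.

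Fix a prime $p$. Assume that $F$ is new at $p$, which is no condition if $p\nmid N$, and that $F$ is an eigenform for $T_{0,1}(p)$ and $T_{1,0}(p)$. The eigenvalues determine $\kappa=L_p(1/2,F)^{-1}$, in the unitary normalization, and they determine which matrices are test matrices at $p$.

\begin{theorem}\label{global}
 Let $F$ be as above, and let $S=[a,b,c]$ be an index that is a test matrix at $p$. If $S$ has type (A) or (B), then
 \begin{equation}\label{globaldefect}
  \widetilde a(pS)-\widetilde a([a,pb,p^2c])-p^{k-1}\,\widetilde a(S)=-\frac{p^k\,\kappa}{p-\big(\frac{\disc(S)}{p}\big)}\,\widetilde a(S),
 \end{equation}
 where the symbol is the Kronecker symbol. If $S$ has any type and $\widetilde a(S)\neq0$, then the following are equivalent.
 \begin{itemize}
  \item[i)] $F$ is a Gritsenko lift.
  \item[ii)] The relation
  \begin{equation}\label{average}
   \widetilde a(p^lS)=\widetilde a([a,p^lb,p^{2l}c])+p^{k-1}\,\widetilde a(p^{l-1}S)
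  \end{equation}
  holds for $l=1$, and also for $l=2$ if $S$ has type (C).
 \end{itemize}
\end{theorem}
\begin{proof}
Write $F=\sum F_i$, where the adelization of $F_i$ lies in an irreducible cuspidal representation $\pi_i$ and is a newvector at $p$ with the eigenvalues of $F$. Consider the Bessel period with respect to $S$ and the trivial character of $T_S$. On the $G(\Q_p)$-span of the adelization of $F_i$, it is zero or a special Bessel functional for $\pi_{i,p}$.

Let $m\in M(\Q)$ be diagonal with entries powers of $p$, and let $t$ be a finite adelic point of $T_S$. By strong approximation, $tm=m'k'$ in the finite adeles. Here $m'\in M(\Q)$ has positive similitude, $\rho(m')=\rho(m)$, and $k'$ lies in the product of the local paramodular groups. As in Sects.~3 and 5 of \cite{PSS}, the $S$-th adelic Fourier coefficient at $tm$ equals $e^{-2\pi\Tr(S)}\rho(m)^{-k}a_i(S\cdot m')$. As $t$ varies, $S\cdot m'$ runs through the classes in the genus of $S\cdot m$, each with the same measure. So the local function attached to $F_i$ is
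$$
 A_i(S\cdot m)=C\,\rho(m)^{-k}\,\widetilde a_i(S\cdot m),
$$
with $C\neq0$ independent of $i$ and $m$. By \eqref{orbit}, $A_i$ takes the same value at $[1,p^lb,p^{2l}ac]$ and $[a,p^lb,p^{2l}c]$. The identities of Theorem \ref{defect} are linear, with coefficients independent of $i$, so they hold for $\sum A_i$. This gives \eqref{globaldefect}. It also shows, as in the proof of Theorem \ref{main}, that ii) implies $\kappa=0$.

Suppose that $\kappa=0$. Then each $\pi_{i,p}$ is non-generic. Using Arthur's classification, Schmidt \cite{S1,S2} showed that a cuspidal representation generated by a holomorphic paramodular form is of one of two kinds. Either all its finite components are generic, or it is of Saito-Kurokawa type and every finite $L$-factor has a pole at $s=1/2$. So each $\pi_i$ is of the second kind, and by Proposition \ref{direct} we have $\theta F=\theta'F$ at every prime $\ell$. As in \eqref{pmaass}, this means
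$$
 a([\ell a,b,c])+\ell^{k-1}a([a/\ell,b/\ell,c])=a([a,b,\ell c])+\ell^{k-1}a([a,b/\ell,c/\ell])
$$
for all $a,b\in\Z$ and $c\in N\Z$. By induction on $c/N$, these relations determine all coefficients from those with $c=N$. The right hand side of \eqref{globalmaass} satisfies the same relations, and agrees with the left hand side for $c=N$. Hence \eqref{globalmaass} holds, which is i).

Conversely, assume \eqref{globalmaass}. The coefficient $a([a',b',N])$ depends only on the discriminant and on $b'$ modulo $2N$. So the coefficients of $F$ are constant on each genus. Since $p\nmid a$, separating the terms with $p\nmid r$ and $p\mid r$ in \eqref{globalmaass} for $p^lS$ gives \eqref{average}.
\end{proof}

\end{document}
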